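\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmE}{Theorem~\ref{t:existence}}
\newtheorem*{thmN}{Theorem~\ref{t:nonexistence}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}

\begin{document}

\title[Stein fillable Seifert fibered 3--manifolds: a short proof]
{A short proof of the classification of\\ Stein fillable Seifert fibered 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecuona and Lisca determined which closed, oriented Seifert fibered 3--manifolds
have Stein fillings, and proved that the others have no symplectic fillings at all.
We give a short proof of their theorem. The fillings come from surgery along
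Legendrian curves on one Heegaard torus of a lens space or of $S^2\times S^1$.
The lattice embedding obstruction follows from a congruence and Bessel's inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

Stein surfaces are a basic source of tight contact structures, so one would like
to know which oriented 3--manifolds occur as their boundaries. Not all do: the first
counterexample, found by Lisca~\cite{Li98}, is the Poincar\'e sphere with one of
its two orientations. For Seifert fibered manifolds, Gompf~\cite{Go} constructed
fillings in most cases, and Lecuona and Lisca~\cite{LL} gave the complete answer.
Their result is Theorem~\ref{t:main} below. This paper gives a simpler proof of it.

We first fix notation. Given $e_0\in\Z$ and nonzero rationals $r_1,\dots,r_k$, let
$Y(e_0;r_1,\dots,r_k)$ be the result of surgery on an unknot with framing $e_0$
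and on $k$ of its meridians with coefficients $-1/r_1,\dots,-1/r_k$.
A \emph{Stein filling} of an oriented 3--manifold $Y$ is a compact Stein surface
with oriented boundary $Y$. A \emph{symplectic filling} of $Y$ is a compact symplectic
4--manifold $(W,\omega)$ with oriented boundary $Y$, such that $\omega|_\xi$ vanishes
nowhere for some positive contact structure $\xi$ on $Y$. By~\cite[Theorem~5.4]{Go},
a closed, oriented Seifert fibered 3--manifold has a Stein filling whenever it is
not, as an oriented manifold, of the form
\begin{equation}\label{e:form}
Y(-1;r_1,\dots,r_k),\qquad k\geq 3,\qquad 1>r_1\geq\dots\geq r_k>0.
\end{equation}
The following terminology for the remaining manifolds is that of~\cite{LL}.

\begin{defn}\label{d:realizable}
A tuple $(r_1,\dots,r_k)$ as in~\eqref{e:form} is \emph{realizable} if some
fraction $h/n$ in lowest terms, with $n>0$, satisfies
\[
r_1<\frac hn<1-r_2\qquad\text{and}\qquad r_3<\frac1n.
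\]
\end{defn}

\begin{defn}\label{d:special}
An oriented 3--manifold is \emph{of special type} if it can be written in the
form~\eqref{e:form} with a tuple which is not realizable and satisfies
\[
r_1+r_2<1<r_1+\dots+r_k.
\]
\end{defn}

The classification has a constructive half and an obstructive half.

\begin{thm}\label{t:existence}
Every closed, oriented Seifert fibered 3--manifold which is not of special type
has a Stein filling.
\end{thm}

\begin{thm}\label{t:nonexistence}
No manifold of special type has a symplectic filling.
\end{thm}

\begin{thm}[Lecuona--Lisca]\label{t:main}
For a closed, oriented Seifert fibered 3--manifold $Y$, these three properties
are equivalent:
\begin{enumerate}
\item $Y$ has a Stein filling;
\item $Y$ has a symplectic filling;
\item $Y$ is not of special type.
\end{enumerate}
\end{thm}

\begin{proof}
Stein fillings are symplectic, which gives $(1)\Rightarrow(2)$.
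The implications $(2)\Rightarrow(3)$ and $(3)\Rightarrow(1)$ are
Theorems~\ref{t:nonexistence} and~\ref{t:existence}.
\end{proof}

Having a Stein filling is equivalent to having an open book whose monodromy is a
product of right--handed Dehn twists~\cite[Theorem~4]{LP}. As in~\cite{LL}, one
obtains:

\begin{cor}
Among closed, oriented Seifert fibered 3--manifolds, those without a positive
open book are exactly those of special type.\qed
\end{cor}

We now compare the argument with earlier ones. In~\cite{LL},
Theorem~\ref{t:existence} is deduced from a numerical criterion of Gompf, which
involves a supremum over fractional linear maps. Suitable maps are found in two
separate analyses, one of which requires three lemmas on the Farey tessellation.
We keep Gompf's idea of setting two singular fibers aside and creating the others
by surgery on Legendrian fibers, but we use neither his criterion nor the
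tessellation. The two chosen fibers determine a lens space or $S^2\times S^1$.
In its standard contact structure, the slopes of the Heegaard tori can be read off
from one formula, and they provide the required Legendrian fibers in both cases.
Producing Legendrian torus knots from such tori is a known technique;
see~\cite{EH,On}. Other constructions of fillings are due to
Matkovi\v c~\cite{Ma}, by Legendrian surgery on the tight $S^2\times S^1$ when $k=3$
and $r_1+r_2\geq1$, and to Cavallo and Matkovi\v c~\cite{CM}, by blowing down
plumbings in the course of classifying negative--twisting contact structures.

For Theorem~\ref{t:nonexistence} we follow~\cite{LL} in reducing the problem to
a lattice embedding and in finding two legs of a plumbing that share a coordinate.
There, the contradiction comes from three lemmas based on Riemenschneider's point
rule and on earlier results about linear lattices. Issa and
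McCoy~\cite[Section~3]{IM} proved a more general inequality, by truncating
the legs and estimating determinants. Our Lemma~\ref{l:projection}, whose proof
takes a few lines, replaces both arguments. For $k=3$ there is also a proof using
planar open books~\cite{Ma}.

Besides the reduction to~\eqref{e:form}, we quote three standard facts of contact
topology, (C1)--(C3) below, and three theorems (T1)--(T3) on which the proof
in~\cite{LL} also rests. No result of~\cite{LL}, \cite{IM}, \cite{Ma} or~\cite{CM}
is used. Section~\ref{s:existence} contains the proof of Theorem~\ref{t:existence},
and Section~\ref{s:nonexistence} that of Theorem~\ref{t:nonexistence}.

\section{Existence of Stein fillings}\label{s:existence}

This section proves Theorem~\ref{t:existence}. We begin with the facts we need from
contact topology.

\begin{itemize}
\item[(C1)] The standard contact structures on lens spaces (including $S^3$) and on
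$S^2\times S^1$ are Stein fillable. The former are the quotients of the standard
$S^3\subset\C^2$ by free actions of finite groups of diagonal unitary
matrices~\cite{Gi00,Ho}. The latter is the boundary of the 4--ball with one Stein
1--handle~\cite{El,Go}.

\item[(C2)] Let $T$ be a torus in a contact 3--manifold whose characteristic foliation
is linear, with closed leaves in the class $\gamma$. Let $\delta\neq\pm\gamma$ be a
primitive class. Then $T$ is isotopic to a torus ruled by Legendrian curves in the
class $\delta$, each with contact framing $-|\gamma\cdot\delta|$ relative to the
torus. (This is a convex torus in standard form with two dividing curves;
see~\cite{Gi91} and~\cite[Section~3]{Ho}.)

\item[(C3)] Rational surgery on a Legendrian link in a Stein fillable contact
3--manifold gives a manifold with a Stein filling, provided that each surgery
coefficient is smaller than the contact framing. (Such a surgery is a sequence of
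Legendrian surgeries~\cite{DG}, and these preserve Stein
fillability~\cite{El}; compare~\cite[Proposition~5.3]{Go}.)
\end{itemize}

Let $Y$ be as in~\eqref{e:form}. A Rolfsen twist gives
$Y=Y(0;r_1,r_2-1,r_3,\dots,r_k)$. Hence $Y$ is obtained from $S^2\times S^1$ by
surgery on $k$ fibers $\{\mathrm{pt}\}\times S^1$, with coefficients measured in
the product framing. Put the first two fibers over the poles and remove open
neighborhoods of them. What remains is $[0,1]\times\R^2/\Z^2$, with coordinates
$(t,x,y)$ and orientation $dt\wedge dx\wedge dy$, where $y$ is the fiber coordinate.
The meridian and longitude are $(\del_x,\del_y)$ at $t=0$ and $(-\del_x,\del_y)$ at
$t=1$.

Write $T_t=\{t\}\times\R^2/\Z^2$. We say that the direction $\del_x-s\,\del_y$ has
\emph{slope} $s$, so that the fibers have slope $\infty$. The first two surgeries
collapse the circles of slopes
\[
s_0=r_1\ \text{ on }T_0\qquad\text{and}\qquad s_1=1-r_2\ \text{ on }T_1,
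\]
and produce $L=Y(-1;r_1,r_2)$. Therefore, for any $0<t<1$:
\begin{equation}\label{e:surgery}
\parbox{0.85\textwidth}{$Y$ is the result of surgery on $k-2$ fibers in
$T_t\subset L$, with coefficients $-1/r_3,\dots,-1/r_k$ relative to the framing
given by $T_t$.}
\end{equation}

\begin{lem}\label{l:slopes}
There is a Stein fillable positive contact structure on $L$ which induces a linear
characteristic foliation on each $T_t$, $0<t<1$. The slopes of these foliations
include
\begin{itemize}
\item[(a)] every number in $(r_1,1-r_2)$, if $r_1+r_2<1$;
\item[(b)] the fiber slope $\infty$, if $r_1+r_2\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Assume first that $s_0\neq s_1$, and let $\varepsilon$ be the sign of $s_1-s_0$. Set
\[
\beta_0=dy+s_0\,dx,\qquad \beta_1=\varepsilon(dy+s_1\,dx),\qquad
\alpha=(1-t)\beta_0+t\beta_1.
\]
Then $\alpha\wedge d\alpha=|s_1-s_0|\,dt\wedge dx\wedge dy$. If $r_1+r_2<1$, then
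$\varepsilon=1$ and the foliation on $T_t$ has slope $(1-t)s_0+ts_1$. If $r_1+r_2>1$,
then $\varepsilon=-1$ and the foliation on $T_{1/2}$ has slope $\infty$.

To recognize $\ker\alpha$, take primitive vectors $m_0,m_1\in\Z^2$ of slopes $s_0,s_1$,
and let $\phi_0,\phi_1$ be the coordinates on $\R^2$ in this basis. Since
$\beta_i(m_i)=0$, we can choose the signs of $m_0,m_1$ so that $\beta_0=A\,d\phi_1$ and
$\beta_1=B\,d\phi_0$ with $A,B>0$. The functions
\[
z_0=\sqrt{Bt}\;e^{2\pi i\phi_0},\qquad z_1=\sqrt{A(1-t)}\;e^{2\pi i\phi_1}
\]
identify $L$ with the quotient of the ellipsoid $|z_0|^2/B+|z_1|^2/A=1$ by the group
$\Z^2/\langle m_0,m_1\rangle$. This group acts by diagonal unitary matrices, and it acts
freely because $m_0$ and $m_1$ are primitive. We have
$\alpha=|z_0|^2d\phi_0+|z_1|^2d\phi_1$, so $\alpha$ defines the standard contact
structure of a lens space, and (C1) applies.

Now assume that $s_0=s_1$, that is, $r_1+r_2=1$. Change $(x,y)$ by an element of
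$SL_2(\Z)$ to coordinates $(\phi,\theta)$ in which the $\phi$--circles have slope
$s_0$. Then $L=S^2\times S^1$, where $z=1-2t$ and $2\pi\phi$ are height and longitude
on $S^2$. The form $(1-z^2)\,d\phi+z\,d\theta$ is positive and defines the standard
contact structure, so (C1) applies again. As $z/(1-z^2)$ takes all real values for
$-1<z<1$, every slope other than $s_0$ occurs, in particular $\infty$.
\end{proof}

\begin{thm}\label{t:surgery}
Let $Y$ be as in~\eqref{e:form}. If $r_1+r_2\geq1$, or if $(r_1,\dots,r_k)$ is
realizable, then $Y$ has a Stein filling.
\end{thm}

\begin{proof}
Give $L$ the contact structure of Lemma~\ref{l:slopes}. If $r_1+r_2\geq1$, the fibers
in one of the tori $T_t$ are Legendrian. The contact planes are transverse to that
torus, so these fibers have contact framing $0$ relative to it. Since $-1/r_i<0$,
the claim follows from~\eqref{e:surgery} and (C3).

If the tuple is realizable, take $h/n$ as in Definition~\ref{d:realizable}. By
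Lemma~\ref{l:slopes}(a), some $T_t$ has a characteristic foliation of slope $h/n$.
Its leaves have intersection number $\pm n$ with the fiber. By (C2), after an isotopy
of $T_t$ its fibers are Legendrian with contact framing $-n$. Since $-1/r_i<-n$ for
$i\geq3$, we conclude again by~\eqref{e:surgery} and (C3).
\end{proof}

The last ingredient is an arithmetic fact, which~\cite{LL} takes from the theory of
transverse foliations~\cite{EHN,Na}. Here is a direct proof.

\begin{lem}\label{l:small}
A tuple as in~\eqref{e:form} with $r_1+\dots+r_k\leq1$ is realizable.
\end{lem}

\begin{proof}
Let $m$ be the integer with $\frac1{m+1}\leq r_3<\frac1m$. Since $r_3\leq\frac13$, we
have $m\geq2$. The interval $I=(r_1,1-r_2)$ has length at least $r_3\geq\frac1{m+1}$,
and it lies in $\bigl(\frac1{m+1},\frac m{m+1}\bigr)$ because $r_1,r_2\geq r_3$.
Subdivide the latter interval by the fractions with denominator $m$ or $m-1$:
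\[
\frac1{m+1}<\frac1m<\frac1{m-1}<\frac2m<\dots<\frac{m-2}{m-1}<\frac{m-1}m<\frac m{m+1}.
\]
(For $m=2$ this reads $\frac13<\frac12<\frac23$.) The two outer gaps equal
$\frac1{m(m+1)}$, and the others are at most $\frac{m-2}{m(m-1)}$. All of them are
smaller than $\frac1{m+1}$, so $I$ contains one of the subdivision points. Writing it
as $h/n$ in lowest terms, we get $n\leq m$ and hence $r_3<\frac1n$.
\end{proof}

\begin{thmE}
Every closed, oriented Seifert fibered 3--manifold which is not of special type
has a Stein filling.
\end{thmE}

\begin{proof}
By Gompf's reduction we may assume that the manifold has the form~\eqref{e:form}.
As it is not of special type, either the tuple is realizable, or $r_1+r_2\geq1$, or
$r_1+\dots+r_k\leq1$. By Lemma~\ref{l:small} the third alternative implies the first,
so Theorem~\ref{t:surgery} applies.
\end{proof}

\section{Nonexistence of symplectic fillings}\label{s:nonexistence}

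This section proves Theorem~\ref{t:nonexistence}. We state the three quoted theorems,
prove two lemmas in linear algebra, and then combine them. An $L$--space is a rational
homology sphere $Y$ for which $\widehat{HF}(Y)$ has rank $|H_1(Y;\Z)|$; the
coefficients are $\Z/2\Z$, as in~\cite{LS}.

\begin{itemize}
\item[(T1)] A rational homology sphere of the form~\eqref{e:form} whose tuple is not
realizable is an $L$--space (\cite[Theorem~1.1]{LS} together
with~\cite[Theorem~1.3]{LM}).
\item[(T2)] Every symplectic filling of an $L$--space has
$b_2^+=0$~\cite[Theorem~1.4]{OS}.
\item[(T3)] If the intersection form of a closed, smooth, oriented 4--manifold is
definite, then it is diagonalizable over $\Z$~\cite{Do}.
\end{itemize}

Given a rational number $\rho\in(0,1)$, expand
\[
\frac1\rho=[a_1,\dots,a_l]:=a_1-\cfrac1{a_2-\cfrac1{\ddots-\cfrac1{a_l}}},
\qquad a_j\in\Z,\quad a_j\geq2.
\]
A \emph{$\rho$--chain} in a lattice is a sequence of vectors $v_1,\dots,v_l$ with
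$v_j\cdot v_j=a_j$, $v_j\cdot v_{j+1}=-1$, and $v_i\cdot v_j=0$ for $|i-j|>1$. Define
integers $p_j$ and vectors $w_j$, for $1\leq j\leq l$, by
\[
p_{-1}=0,\qquad p_0=1,\qquad p_j=a_jp_{j-1}-p_{j-2},\qquad
w_j=p_0v_1+p_1v_2+\dots+p_{j-1}v_j.
\]
Since $a_j\geq2$, the sequence $p_j$ is strictly increasing. The first lemma says that
the $w_j$ are, up to scale, the Gram--Schmidt vectors of the chain.

\begin{lem}\label{l:orthogonal}
The vectors $w_1,\dots,w_l$ form an orthogonal basis of the real span of the chain, and
\[
w_j\cdot w_j=p_{j-1}p_j,\qquad \sum_{j=1}^l\frac1{w_j\cdot w_j}=\rho.
\]
\end{lem}

\begin{proof}
For $i<j$ we have $w_j\cdot v_i=-p_{i-2}+a_ip_{i-1}-p_i=0$, while $w_j\cdot v_j=p_j$.
This gives the orthogonality and the first formula. Let $q_0=0$, $q_1=1$ and
$q_j=a_jq_{j-1}-q_{j-2}$, so that $p_j/q_j=[a_1,\dots,a_j]$ and
$q_jp_{j-1}-q_{j-1}p_j=1$. Then
\[
\sum_{j=1}^l\frac1{p_{j-1}p_j}
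=\sum_{j=1}^l\Bigl(\frac{q_j}{p_j}-\frac{q_{j-1}}{p_{j-1}}\Bigr)
=\frac{q_l}{p_l}=\rho.\qedhere
\]
\end{proof}

\begin{lem}\label{l:projection}
Let $v_1,\dots,v_l$ be a $\rho$--chain in the Euclidean lattice $\Z^N$, and let
$e\in\Z^N$ be a unit vector with $e\cdot v_1\neq0$. Then the orthogonal projection of
$e$ to the span of the chain has squared length at least $\rho$.
\end{lem}

\begin{proof}
We show by induction that each integer $e\cdot w_j$ is nonzero. For $j=1$ this is the
hypothesis. If $j<l$ and $e\cdot w_j\neq0$, then
\[
0<|e\cdot w_j|\leq\sqrt{p_{j-1}p_j}<p_j.
\]
Since $w_{j+1}=w_j+p_jv_{j+1}$, it follows that
$e\cdot w_{j+1}\equiv e\cdot w_j\not\equiv0\pmod{p_j}$, which completes the induction.
By Lemma~\ref{l:orthogonal}, the squared length of the projection is
\[
\sum_{j=1}^l\frac{(e\cdot w_j)^2}{w_j\cdot w_j}\geq
\sum_{j=1}^l\frac1{w_j\cdot w_j}=\rho.\qedhere
\]
\end{proof}

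Suppose that a unit vector of $\Z^N$ pairs nontrivially with the first vectors of
mutually orthogonal chains, with parameters $\rho_1,\dots,\rho_m$.
Lemma~\ref{l:projection} and Bessel's inequality give
\begin{equation}\label{e:bessel}
\rho_1+\dots+\rho_m\leq1.
\end{equation}
This is the inequality of Issa and McCoy~\cite{IM}. We need only the case $m=2$.

\begin{thmN}
No manifold of special type has a symplectic filling.
\end{thmN}

\begin{proof}
Let $Y=Y(-1;r_1,\dots,r_k)$ be as in Definition~\ref{d:special}, and suppose that $W$ is
a symplectic filling of $Y$. Since $\sum r_i\neq1$, the manifold $Y$ is a rational
homology sphere, and $b_2^+(W)=0$ by (T1) and (T2).

Taking the mirror image of the surgery diagram and performing $k$ Rolfsen twists gives
$-Y=Y(1-k;1-r_1,\dots,1-r_k)$. Expanding the coefficients in continued fractions
exhibits $-Y$ as the boundary of a star--shaped plumbing $P$ with $k$ legs. Let $\Lambda$
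be $H_2(P;\Z)$ with the negative of the intersection form. It has a basis consisting of
a central vector $v_0$ and $k$ mutually orthogonal chains, the $i$--th of which is a
$(1-r_i)$--chain $v^i_1,v^i_2,\dots$. Moreover,
\[
v_0\cdot v_0=k-1,\qquad v_0\cdot v^i_1=-1,\qquad v_0\cdot v^i_j=0\quad(j>1).
\]
By Lemma~\ref{l:orthogonal}, the form is positive definite on the span of the chains.
The vector $v_0$ has product $-1$ with each orthogonal basis vector $w^i_j$, so by the
same lemma its component orthogonal to the chains has square
\[
k-1-\sum_{i=1}^k(1-r_i)=\sum_{i=1}^kr_i-1>0.
\]
Thus $\Lambda$ is positive definite, that is, $P$ is negative definite. Since $Y$ is a
rational homology sphere, the closed manifold $W\cup_YP$ has
$b_2^+=b_2^+(W)+b_2^+(P)=0$. By (T3), $\Lambda$ embeds isometrically in a Euclidean
lattice $\Z^N$.

In $\Z^N$ the vector $v_0$ has at most $k-1$ nonzero coordinates. Each of the $k$ vectors
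$v^i_1$ is nonzero in at least one of those coordinates, because $v_0\cdot v^i_1\neq0$.
Hence some coordinate vector pairs nontrivially with both $v^i_1$ and $v^{i'}_1$, for
some $i\neq i'$. Now~\eqref{e:bessel} yields
\[
1\geq(1-r_i)+(1-r_{i'})\geq2-r_1-r_2,
\]
which contradicts $r_1+r_2<1$.
\end{proof}

\end{document}
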